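\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Wt}{Wt}

\begin{document}

\title[Length of local cohomology of toric algebras]{$D$-module length of local cohomology modules of toric algebras with arbitrary support}
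\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a toric algebra, normal or not, over any field, and let $I$ be any ideal of $S$. We prove that $H^i_I(S)$ has finite length over the ring of differential operators of $S$. The same holds for complete toric algebras and for affine varieties with toric singularities. We bound the length by the volume of a convex body containing the Newton polytopes of the generators of $I$, and show that the factors supported off the torus contribute only a lower order term. Both orders of growth are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Lyubeznik's finiteness theorems for local cohomology \cite{Lyu93,Lyu97} rest on the fact that $H^i_I(R)$ has finite length as a $D$-module when $R$ is a polynomial or power series ring over a field. For singular rings this can fail. Hsiao \cite{Hsi} proved that it remains true for a toric algebra $S$ in characteristic $0$, provided that $I$ is a monomial ideal. He also proved that $S_f=D(S)\cdot f^{-1}$ for every monomial $f$.

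\`Alvarez Montaner, Huneke and N\'u\~nez-Betancourt \cite{AHN} later obtained finite length for all ideals, and the existence of Bernstein--Sato polynomials, in direct summands of polynomial and power series rings. Such rings are normal, so among toric algebras their theorem covers exactly the normal ones (see also \cite{HM}). Finite length is also known for certain Stanley--Reisner rings \cite{BMW} and for certain rings satisfying Bernstein's inequality \cite{AHJ}. For polynomial rings, Katzman, Ma, Smirnov and Zhang \cite{KMSZ} bounded the length in terms of the number and the degrees of the generators of $I$.

Here we remove the restrictions on the ideal, the semigroup and the field together: $H^i_I(S)$ has finite length over $D(S)$ for every toric algebra $S$ and every ideal $I$ (Theorem~\ref{finite}). The theorem extends to finitely generated graded modules, to complete toric algebras, and to affine varieties whose singularities are formally toric (Theorem~\ref{local}). In characteristic $0$, every nonzero $f\in S$ has a Bernstein--Sato polynomial with rational roots (Theorem~\ref{cyclic}). By contrast, finite length can fail for a union of two toric varieties (Example~\ref{fail}).

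We then determine how large the length can be. Let $d=\dim S$ and let $T\supseteq S$ be the Laurent polynomial ring. Suppose that, up to monomial factors, the generators of $I$ have exponents in a symmetric convex body $\Delta\supseteq[-\rho,\rho]^d$, where $\rho\geq1$ is an integer. Theorem~\ref{bound} gives, with $\ell$ denoting length,
\[
\ell_{D(T)}H^i_I(T)\leq c_d\vol\Delta,\qquad
0\leq \ell_{D(S)}H^i_I(S)-\ell_{D(T)}H^i_I(T)\leq C\,\frac{\vol\Delta}{\rho}.
\]
Monomial ideals satisfy the hypothesis with $\Delta=[-1,1]^d$. The constant $C$ depends only on the cone of the semigroup and on the indices of the lattices generated by its faces. It is independent of the field, of the number of generators of $I$, and of how far the holes of the semigroup extend. Neither order of growth can be lowered, and the dependence on the indices is unavoidable (Proposition~\ref{sharp}).

The proofs embed $S$ in a ring with normal crossing coordinates, as Musson \cite{Mus} did for normal $S$, and use the retraction argument of \cite{Smi,AHN}. For non-normal $S$ the retraction of a differential operator need not preserve $S$. The main step is to find a subring of operators whose retractions do preserve $S$, and over which localizations still have finite length (Proposition~\ref{key}).

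Section~\ref{pre} fixes notation and lists the results we quote. The finiteness theorems are proved in Section~\ref{finiteness} and the bounds in Section~\ref{bounds}.

\section{Preliminaries}\label{pre}

Throughout, $K$ is a field and differential operators are $K$-linear.

\subsection{Local Cohomology}
We compute $H^i_I(M)$ by the \v Cech complex on any elements generating $I$ up to radical. For each ring element $z$ there is a long exact sequence
\begin{equation}\label{les}
\cdots\to H^i_{I+(z)}(M)\to H^i_I(M)\to H^i_I(M_z)\to\cdots.
\end{equation}
In a finitely generated algebra of dimension at most $d$ over an infinite field, $d+1$ general elements of a finite dimensional subspace have the same zero set as the whole subspace.

\subsection{Toric Algebras}\label{toric}
Let $A$ be an integer matrix whose columns generate $\ZZ^d$, $d\geq 1$. Put
\[
Q=\NN A,\qquad \widetilde Q=\RR_{\geq0}A\cap\ZZ^d,\qquad S_A=K[Q]\subseteq T=K[\ZZ^d].
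\]
For a face $\tau$ of $\RR_{\geq0}A$, let $Q_\tau=Q\cap\tau$ and $\Lambda_\tau=\ZZ Q_\tau$. The monomial primes of $S_A$ are the ideals $\fp_\tau=K[Q\setminus\tau]$. Let $q_A$ be the least positive integer with
\[
q_A(\ZZ^d\cap\RR\tau)\subseteq\Lambda_\tau\quad\text{for all faces }\tau.
\]

If $K[X']\subseteq K[X]\subseteq T$ are finitely generated monomial $S_A$-modules, a graded prime filtration of their quotient writes $X\setminus X'$ as a finite union of sets $b+Q_\tau$. For each of these, $b+\Lambda_\tau$ misses $X'$. In particular (compare \cite{Kat}), there are finitely many pairs $(b_k,\tau_k)$ with
\begin{equation}\label{holes}
Q=\widetilde Q\setminus\bigcup_k(b_k+\Lambda_{\tau_k}).
\end{equation}

Let $F_1,\dots,F_{n_0}$ be the primitive integral linear forms that define the facets and are nonnegative on $Q$. Add as few integral forms as possible to make
\[
\iota=(F_1,\dots,F_n)\colon\ZZ^d\to\ZZ^n
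\]
injective. Thus $n=n_0$ if the cone is pointed. Fix an interior lattice point $w_0$ of the cone at which no $F_j$ vanishes, and choose the signs of the added forms so that all $F_j(w_0)>0$. These choices involve only the cone.

\subsection{Rings of Differential Operators}\label{diff}
We write $D(R)$ for the ring of differential operators of a commutative $K$-algebra $R$, and $D_R(M)$ for that of an $R$-module $M$. Differential operators extend uniquely to localizations. Hence they act on \v Cech complexes and on local cohomology, compatibly with \eqref{les}. If $R\to R'$ is an \'etale map of finitely generated $K$-algebras, then $D(R')=R'\otimes_RD(R)$.

By a \emph{chart} we mean $K[x]=K[x_1,\dots,x_n]$, or $K[[x]]$, or, when $K$ is algebraically closed, an \'etale $K[x]$-algebra. For a chart, $D(R)=\bigoplus_\beta R\del^{[\beta]}$, where $\del^{[\beta]}$ are the divided power derivatives. We use the following known results.

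\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Bj,Bog,Lyu97})} If $R$ is a chart and $g\in R$, then $R_g$ has finite length over $D(R)$.
\item \textup{(\cite{Bav}, \cite[Theorem 3.5]{Lyu11}, \cite[Theorem 3.2]{KMSZ})} Let a $D(K[x])$-module $M$ be an increasing union of finite dimensional subspaces $M_k$ with $x^\alpha\del^{[\beta]}M_k\subseteq M_{k+|\alpha|+|\beta|}$. Then $\ell(M)\leq n!\limsup_k k^{-n}\dim M_k$.
\item \textup{(\cite{Kas}, \cite[Theorem 0.4]{MSa})} In characteristic $0$, the roots of the Bernstein--Sato polynomial of $0\neq g\in K[x]$ are rational, and those other than $-1$ exceed $-n$. Hence $g^{-\max(1,n-1)}$ generates $K[x]_g$ over $D(K[x])$.
\item \textup{(\cite{ABL})} In positive characteristic, $g^{-1}$ generates $K[x]_g$ over $D(K[x])$.
\end{enumerate}
\end{theorem}

Let $\cP_n$ be the algebra spanned by the operators $\binom{\theta}{\beta}=x^\beta\del^{[\beta]}$. Its elements are functions on $\ZZ^n$, through $\phi(\theta)\cdot x^c=\phi(c)x^c$. Put $\Bbbk=K$ in characteristic $0$, and let $\Bbbk$ be the ring of $p$-adic integers in characteristic $p$. Then $\cP_n$ is the algebra of polynomial functions on $\Bbbk^n$ in the first case and, by Lucas's theorem, the algebra of locally constant functions $\Bbbk^n\to K$ in the second. We use the Zariski and the $p$-adic topology respectively.

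The set $\Wt(L)\subseteq\Bbbk^n$ of \emph{weights} of a $\cP_n$-module $L$ is the zero set of its annihilator. It is closed, and $\Wt(L)=\Wt(L')\cup\Wt(L/L')$ for $L'\subseteq L$. It is nonempty if $L\ne0$ and $K$ is algebraically closed.

\subsection{Rings of Differential Operators over Toric Algebras}
The ring $D_A=D(S_A)$ consists of the elements of $D(T)=\bigoplus_a t^a\cP_d$ that preserve $S_A$. So $t^a\phi(\theta)\in D_A$ exactly when $\phi$ vanishes on $\Omega(a)=Q\setminus(Q-a)$; see \cite{ST}.

Call a $D_A$-module $L$ a \emph{boundary} module if $T\otimes_{S_A}L=0$. For $M$ of finite length, let $\ell^\del_{D_A}(M)$ be the number of boundary composition factors. The localization of a simple module is simple or zero, so
\begin{equation}\label{split}
\ell_{D_A}(M)=\ell_{D(T)}(T\otimes_{S_A} M)+\ell^\del_{D_A}(M).
\end{equation}

\section{Finiteness properties of $H^i_I(S_A)$}\label{finiteness}

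We begin with generators of localizations. The monomial case of (1) below is Hsiao's \cite[Theorem 3.1]{Hsi}; for positive characteristic compare \cite{TT}.

\begin{theorem}\label{cyclic}
Let $0\neq f\in S_A$.
\begin{enumerate}
\item $S_A[f^{-1}]=D_A\cdot f^{-k}$ for $k=\max(1,n-1)$. If $f$ is a monomial or $K$ has positive characteristic, one can take $k=1$.
\item In characteristic $0$ there are $\delta(s)\in D_A[s]$ and a nonzero polynomial $b(s)$, all of whose roots are rational, with $\delta(s)f^{s+1}=b(s)f^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first claim that an $S_A$-module $X$ is zero if for each face $\tau$ there is a monomial $h\in K[Q_\tau]$ with $hX\subseteq\fp_\tau X$. Suppose $X\neq 0$, and take a monomial ideal $\fa$ maximal with $\fa X\neq X$. For monomials $m_1,m_2\notin\fa$ we have $(\fa+(m_1))(\fa+(m_2))X=X$, so $m_1m_2\notin\fa$. Thus $\fa=\fp_\tau$ for some $\tau$. But then $(\fa+(h))X=\fa X\neq X$, contradicting maximality.

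(1) We apply the claim to $X=S_A[f^{-1}]/D_Af^{-k}$. Fix $\tau$, and let $g\mapsto g_\tau$ be the ring map $K[\widetilde Q]\to K[\widetilde Q\cap\tau]$ deleting the terms off $\tau$. If $f_\tau=0$, then $X=fX\subseteq\fp_\tau X$. So assume $f_\tau\ne0$.

Embed $T$ in $K[\ZZ^n]$ by $\iota$. Then $K[\widetilde Q]=P\cap T$, where $P=K[x][x_j^{-1}:j>n_0]$. Let $\cU\subseteq D(P)$ be the span of the homogeneous operators with degree in $\iota\Lambda_\tau$. These preserve $K[\widetilde Q]$ and $K[Q+\Lambda_\tau]$, and commute with $g\mapsto g_\tau$. The $S_A$-module $K[\widetilde Q]\cap K[Q+\Lambda_\tau]$ is finitely generated, so some monomial $h\in K[Q_\tau]$ multiplies it into $S_A$. Hence the operators in $h\,\cU$ restrict to elements of $D_A$.

For each $l$ there is $\delta\in D(P)$ with $\delta f_\tau^{-k}=f_\tau^{-l}$. This is elementary for monomials, and follows from Theorem~\ref{known}(3),(4) otherwise. Taking the component of degree $0$ for the grading by $\ZZ^n/\iota\Lambda_\tau$, we may assume $\delta\in\cU$. By uniqueness of extension, $\delta$ commutes with the localization at $f$ of $g\mapsto g_\tau$. Therefore
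\[
h\delta f^{-k}-hf^{-l}\in\fp_\tau S_A[f^{-1}].
\]
The elements $f^{-l}$ generate $X$ over $S_A$, so $hX\subseteq\fp_\tau X$.

(2) Let $\cO=K[s][(s-r)^{-1}:r\in\QQ]$ and
\[
X=(S_A[f^{-1}]\otimes\cO)f^s\big/(D_A\otimes\cO)f^{s+1}.
\]
If $f_\tau\neq0$, iterating its functional equation in $P$ gives $\delta\in\cU\otimes\cO$ with $\delta f_\tau^{s+1}=f_\tau^{s-l}$. The argument of (1) now yields $X=0$, and we clear denominators.
\end{proof}

\begin{remark}
For simplicial cones $n=d$, and the exponent in (1) is the one already needed for polynomial rings in characteristic $0$. We do not know the best exponent for other cones.
\end{remark}

To prepare for the finite length theorem, let $R$ be a chart, $W=D(R)$ and $y=x_1\cdots x_n$. A module over a subring of $W$ containing all high powers of $y$ is a \emph{boundary} module if each element is killed by such a power. Again $\ell^\del$ counts boundary composition factors. For a $W$-module $M$ put
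\[
\mu(M)=\sum_{J}\ell_W(M_{x_J}),\qquad \mu^\del(M)=\sum_J\ell^\del_W(M_{x_J}),
\]
where $J$ runs over the subsets of $\{1,\dots,n\}$ and $x_J=\prod_{j\in J}x_j$. The second sum is used only when the first is finite. Both are additive on exact sequences.

The ring $R/x_jR$ is a chart in the other variables. Its ring of differential operators is $\overline W=W'/x_jW'$, where $W'=\bigoplus_{\beta_j=0}R\del^{[\beta]}$. So the kernel and cokernel of $x_j$ on $M$ are $\overline W$-modules. The next lemma is a form of Kashiwara's equivalence.

\begin{lemma}\label{kashiwara}
If $\mu(M)<\infty$, then $\mu(\ker x_j)+\mu(M/x_jM)\leq\mu^\del(M)$.
\end{lemma}

\begin{proof}
For $v\in\ker x_j$ and $k\geq1$ we have $x_j\del_j^{[k]}v=-\del_j^{[k-1]}v$. If $V\subseteq\ker x_j$ is a $\overline W$-submodule, then $WV=\sum_k\del_j^{[k]}V$, and this formula gives $WV\cap\ker x_j=V$. Thus $\ell_{\overline W}(\ker x_j)$ is at most the length of the $x_j$-power torsion of $M$, and so at most $\ell^\del_W(M)$.

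Since $\del_j^{[k]}x_j^k\in1+x_jW$, the $x_j$-power torsion of $M$ lies in $x_jM$. Hence $v\mapsto v/x_j$ identifies $M/x_jM$ with the kernel of $x_j$ on the cokernel of $M\to M_{x_j}$. So $\ell_{\overline W}(M/x_jM)\leq\ell^\del_W(M_{x_j})$. Apply both inequalities to $M_{x_J}$ and sum over all $J\not\ni j$.
\end{proof}

Fix a $K$-subalgebra $R_0\subseteq R$ with $R=R_0[x_1,\dots,x_n]$, and let $W_i=D(K[x_i])\subseteq W$. For $a,b\in\NN^n$, let $B_{a,b}\subseteq W$ be the subalgebra generated by
\[
R_0,\qquad \cP_n,\qquad x_i^{a_i}W_i\,x_i^{b_i}\quad(1\leq i\leq n).
\]
It contains $x^aWx^b$, and in particular every monomial $x^c$ with $c\geq a+b$. The first step of the following proof is familiar from the theory of idealizers \cite{Rob}.

\begin{prop}\label{key}
Let $B=B_{a,b}$ and let $M$ be a $W$-module with $\mu(M)<\infty$.
\begin{enumerate}
\item $M$ has finite length over $B$.
\item For each $\alpha\in\Bbbk^n$, at most $(n+1)!\,\mu(M)$ of its $B$-composition factors have $\alpha$ as a weight. At most $(n+1)!\,\mu^\del(M)$ of these are boundary modules.
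\end{enumerate}
\end{prop}

Note that the bounds in (2) do not involve $a$ or $b$.

\begin{proof}
We use induction on $n$. If $n=0$, then $B=W$. Let $n>0$. By additivity we may assume that $M$ is simple. Put $Z=\ker x^b$ and $Y=Z+x^aM$. If $v\in Y\setminus Z$, then $Bv\supseteq x^aWx^bv=x^aM$. We will see that $Z$ and $x^aM$ are $B$-submodules, so $Y/Z$ is simple or zero.

Conjugating the generators by $x^c$ gives
\[
Bx^c=x^cB_{a-c,b+c}\quad(0\leq c\leq a),\qquad
x^cB=B_{a+c,b-c}\,x^c\quad(0\leq c\leq b).
\]
So $x^cM$ is a $B$-submodule in the first range, and $\ker x^c$ is one in the second. Choose lattice paths from $0$ to $a$ and from $0$ to $b$, with steps $c\to c+e_j$. They filter $M/x^aM$ and $Z$. Multiplication by $x^c$ gives maps
\begin{equation}\label{pieces}
M/x_jM\twoheadrightarrow x^cM/x^{c+e_j}M,\qquad
\ker x^{c+e_j}/\ker x^c\hookrightarrow\ker x_j.
\end{equation}
Let a bar indicate the chart $R/x_jR$, with the image of $R_0$ as subalgebra and the $j$th coordinate omitted. Under the first map, preimages of $B$-submodules are $\overline B_{a-c,b+c}$-submodules. Under the second, images of $B$-submodules are $\overline B_{a+c,b-c}$-submodules. By Lemma~\ref{kashiwara} and induction, all pieces of the two filtrations have finite length over $B$. This proves (1).

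A function $\phi(\theta_j)$ acts as $\phi(0)$ on $M/x_jM$ and as $\phi(-1)$ on $\ker x_j$. Suppose a $B$-composition factor $L$ of $x^cM/x^{c+e_j}M$ has weight $\alpha$. Since $\phi(\theta)x^c=x^c\phi(\theta+c)$, we have $\alpha_j=c_j$. Moreover $L$, viewed as a subquotient of $M/x_jM$, has a $\overline B_{a-c,b+c}$-composition factor with weight $\overline{\alpha-c}$. For the second kind of piece in \eqref{pieces}, the condition is $\alpha_j=-1-c_j$ and the weight is $\overline{\alpha+c}$.

Thus, for each $j$, at most one step of each path in direction $e_j$ contributes. By induction and Lemma~\ref{kashiwara}, the number of factors of $Z$ and $M/Y$ with weight $\alpha$ is at most
\[
n!\sum_j\bigl(\mu(\ker x_j)+\mu(M/x_jM)\bigr)\leq n\cdot n!\,\mu^\del(M).
\]
There remains $Y/Z$. We always have $\mu(M)\geq1$, and $\mu^\del(M)\geq1$ if $M$ is a boundary module. If it is not, then $y$ is injective on $M$, so $Z=0$ and $Y$ is not a boundary module. This proves (2).
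\end{proof}

Now let $q\geq1$ and $G=\ZZ^d/q\ZZ^d$. Let $\cT=R_y[G]$ be the group algebra, with basis $\epsilon^m$, $m\in G$. The ring $W$ acts on $\cT$ by $K[G]$-linear differential operators.

\begin{lemma}\label{transfer}
Let $T'\subseteq\cT$ be a subalgebra with a $T'$-linear retraction $\pi\colon\cT\to T'$. Let $\cD\subseteq D(T')$ be a subalgebra containing $\pi\delta|_{T'}$ for all $\delta\in B=B_{a,b}$, and let $g\in T'$. Then $\cT_g$ has finite length over $W$ and over $B$. Every $\cD$-submodule $V\subseteq T'_g$ satisfies $BV\cap T'_g=V$. In particular, $T'_g$ has finite length over $\cD$.
\end{lemma}

\begin{proof}
A composition series of $K[G]$ filters $\cT_g$ by $W$-modules $(K'\otimes_K R_y)_{g'}$, with $K'/K$ finite. If $K'=K$, this is a localization of $R$. Otherwise $K'\otimes R$ is $K'[x]$ or $K'[[x]]$, and the module is zero or embeds in $K'\otimes (R_y)_h$, where $h$ is the norm of $g'$. By Theorem~\ref{known}(1), $\mu(\cT_g)=2^n\ell_W(\cT_g)$ is finite, and Proposition~\ref{key} applies.

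For $\delta\in B$, the map $\pi\delta|_{T'_g}$ is a differential operator, because $\pi$ is $T'_g$-linear. It is therefore the unique extension of $\pi\delta|_{T'}\in\cD$. So $\pi(BV)=V$, which gives the remaining assertions.
\end{proof}

\begin{theorem}\label{finite}
Let $K$ be any field and $I$ any ideal of $S_A$. Then the modules $H^i_I(S_A)$ and $S_A[f^{-1}]$, $f\in S_A$, have finite length over $D_A$. More generally, $H^i_I(M)$ and $M_f$ have finite length over $D_{S_A}(M)$ for every finitely generated $\ZZ^d$-graded $S_A$-module $M$.
\end{theorem}

\begin{proof}
For a finite set $U\subseteq\ZZ^d$, let $\cD_U\subseteq D(T)$ be the ring of operators preserving $t^uS_A$ for all $u\in U$. We show that $T_g$ has finite length over $\cD_U$ for every $g\in T$.

Take $R=K[x]$, $R_0=K$ and $q=q_A$. Embed $T$ in $\cT$ by $t^m\mapsto x^{\iota m}\epsilon^m$, and let $\pi$ send all other monomials $x^c\epsilon^{m'}$ to zero. This is a $T$-linear retraction. With $b_k$ as in \eqref{holes}, choose an integer $N$ larger than all $|F_j(u)|$ and $|F_j(u+b_k)|$, $u\in U$. Let $B=B_{a,a}$ with $a=(N,\dots,N)$. By Lemma~\ref{transfer}, it suffices to prove $\pi(\delta t^m)\in t^uS_A$ when $m\in u+Q$ and $\delta$ is a product of homogeneous generators of $B$.

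An operator in $x_j^NW_jx_j^N$ maps $x_j^{-N}K[x_j]$ into $x_j^NK[x_j]$, and the other generators do not change the exponent of $x_j$. For $j\leq n_0$ we have $F_j(m)\geq F_j(u)>-N$. Hence $\pi(\delta t^m)$ is zero or a multiple of some $t^{m'}$ with
\[
m'-m\in q\ZZ^d,\qquad\text{and}\qquad F_j(m')=F_j(m)\ \text{ or }\ F_j(m')\geq N\quad(j\leq n_0).
\]
In particular $m'\in u+\widetilde Q$. Suppose $m'\in u+b_k+\Lambda_{\tau_k}$. For every facet containing $\tau_k$ we then have $F_j(m')<N$, so $F_j(m'-m)=0$. Thus $m'-m\in q(\ZZ^d\cap\RR\tau_k)\subseteq\Lambda_{\tau_k}$. This puts $m$ in $u+b_k+\Lambda_{\tau_k}$, contradicting \eqref{holes}. So $m'\in u+Q$, as required.

Now choose a finite graded presentation $\bigoplus t^{u'}S_A\to\bigoplus t^uS_A\to M\to0$, and let $U$ contain all the $u$ and $u'$. The entries of the first map are zero or scalar multiples of inclusions. So $\cD_U$ acts on $M$ by differential operators, and $M_f$ is a $\cD_U$-subquotient of a finite sum of copies of $T_f$. The \v Cech complex completes the proof.
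\end{proof}

\begin{remark}
Taking $M=S_A/\fa$ for a monomial ideal $\fa$ gives finite length over $D(S_A/\fa)$. This includes all Stanley--Reisner rings. The proof also covers iterated local cohomology, since subquotients of finite sums of modules $T_g$ form a class closed under localization.
\end{remark}

The result does not require a global torus action.

\begin{theorem}\label{local}
Let $\cA$ be one of the following:
\begin{enumerate}
\item the complete toric algebra $K[[Q]]$, where the cone of $Q$ is pointed;
\item a finitely generated algebra over an algebraically closed field $K$, each of whose completions at maximal ideals is $K$-isomorphic to the completion of some toric algebra at some maximal ideal.
\end{enumerate}
Then $\cA_f$ and $H^i_I(\cA)$ have finite length over $D(\cA)$ for all $f\in\cA$ and all ideals $I\subseteq\cA$.
\end{theorem}

\begin{proof}
It suffices to treat $\cA_f$. Let the cone of $Q$ be pointed. This time choose $q$ with $q\widetilde Q\subseteq Q$, and put $S_0=K[q\widetilde Q]$. Then $S_A=\sum_vt^vS_0$ for finitely many $v\in Q$. Define $T\subseteq\cT$ and $\pi$ as in the last proof, using this $q$. We have $S_0\subseteq K[x]$ and $\pi(K[x])=S_0$.

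Let $S_0'$ be $K[[q\widetilde Q]]$, or an \'etale $S_0$-algebra with $K$ algebraically closed. Let $R$ be $K[[x]]$ or $K[x]\otimes_{S_0}S_0'$ accordingly, and put
\[
S'=S_A\otimes_{S_0}S_0'=\sum_vt^vS_0'\ \subseteq\ T'=T\otimes_{S_0}S_0'\ \subseteq\ R_y[G].
\]
The map $\pi$ extends, term by term or by base change, to a $T'$-linear retraction $R_y[G]\to T'$ with $\pi(R)=S_0'$. Take $R_0=R$ and $B=B_{a,a}$, where $a\geq\iota v$ for all $v$. Then $B$ preserves each $t^vR=x^{\iota v}\epsilon^vR$, so
\[
\pi(BS')\subseteq\sum_v t^v\pi(R)=S'.
\]
Apply Lemma~\ref{transfer} to the ring of operators on $T'$ that preserve $S'$. It shows that every $S'_g$ has finite length over $D(S')$. This proves (1).

For (2), note that every toric algebra is a localization of a pointed one, generated by the nonunit columns and a basis of the unit group of the semigroup. By \cite[Corollary 2.6]{Art}, closed points with isomorphic complete local rings have a common \'etale neighborhood. So each closed point of $\Spec\cA$ shares an \'etale neighborhood with a point of some $\Spec S_A$, with pointed cone.

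Since $S_A$ is finite over $S_0$, its base change to a henselization of $S_0$ is a product of henselizations of $S_A$. We may therefore refine the neighborhood to the spectrum of $\cA'=S'_e$, with $S'$ as above and $e\in S'$. By what we have proved, $\cA'_f$ has finite length over $D(\cA')$. Finitely many such neighborhoods cover $\Spec\cA$. A $D(\cA)$-submodule $V\subseteq\cA_f$ gives $D(\cA')$-submodules $\cA'\otimes_{\cA}V\subseteq\cA'_f$, and these determine $V$ by faithful flatness. Hence $\cA_f$ has finite length.
\end{proof}

\begin{example}\label{fail}
Having finitely many torus orbits is not enough. Let $\lambda\in K^\times$ have infinite order, and let
\[
\cA=K[X,Y,Z,V]/\bigl((XY-ZV)(XY-\lambda ZV)\bigr).
\]
This ring is $\ZZ^3$-graded, with the single relation $\deg XY=\deg ZV$. Its two components $S_1,S_2$ are toric, and $\cA_{XY}=T_1\times T_2$ is the product of their Laurent rings. We show that $H^1_{(XY)}(\cA)$ has infinite length over $D(\cA)$.

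The ring $D(\cA)$ preserves both minimal primes. So it preserves their sum $(XY,ZV)$ and the saturations $(Y,V)$ and $(X,Z)$ of that sum. Let $F$ be the degree in $Y,V$, and $F'$ the degree in $X,Z$. Localizing at $XZ$ and at $YV$, we see that $D(\cA)$ preserves the monomial subspaces of $T_1$ given by each of the conditions $F\geq0$, $F\geq1$, $F'\geq0$ and $F'\geq1$. It thus acts on the subquotient $L=\bigoplus_{k\in\ZZ}K(X/Z)^k$ given by $F=F'=0$.

An operator of degree $k\deg(X/Z)$ acts on $T_i$ as $(X/Z)^k\phi_i(\theta)$. Comparing the induced operators on $\cA/(Y,V)$ gives $\phi_1=\phi_2$ on $\{F=0\}$. Now $X/Z$ equals $V/Y$ in $T_1$ and $\lambda V/Y$ in $T_2$. So comparing on $\cA/(X,Z)$ gives $\phi_1=\lambda^k\phi_2$ on $\{F'=0\}$. For $k\neq0$ it follows that $\phi_1$ vanishes on $\{F=F'=0\}$. Hence all operators of nonzero degree kill $L$, and $L$ is an infinite direct sum of submodules. Finally, $L/K$ is a subquotient of $T_1/S_1$, which is a quotient of $H^1_{(XY)}(\cA)$.
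\end{example}

\section{Bounds on the length}\label{bounds}

\subsection{Upper bounds}
Let $\rho\geq1$ be an integer, and let $\Delta\subseteq\RR^d$ be a convex body with $\Delta=-\Delta$ and $[-\rho,\rho]^d\subseteq\Delta$. Call an ideal $I\subseteq S_A$ \emph{$\Delta$-bounded} if it is generated by elements $t^ag$, where $a\in\ZZ^d$ and $g\in T$ has all its exponents in $\Delta$.

\begin{theorem}\label{bound}
There is a constant $C$, depending only on the cone $\RR_{\geq0}A$ and on $q_A$, with the following property. Over any field, every $\Delta$-bounded ideal $I$ satisfies
\[
\sum_i\ell^\del_{D_A}H^i_I(S_A)\leq C\,\frac{\vol\Delta}{\rho},\qquad
\ell_{D(T)}H^i_I(T)\leq\binom{d+1}{i}\,d!\,(i+1)^d\vol\Delta .
\]
By \eqref{split}, $\ell_{D_A}H^i_I(S_A)$ is at most the sum of the two right-hand sides.
\end{theorem}

The second inequality follows from the classical filtration argument, as in \cite{Lyu11,KMSZ}. The first is the new one. Its proof needs two lemmas. In them, a \emph{constant} is a number depending only on the cone and on $q=q_A$, and $r$ is the number of faces of the cone.

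The first lemma removes the dependence on the holes. It uses the sets $E_\tau(\alpha)$ of Saito and Traves \cite{ST}, and is close in spirit to Saito's description of the primitive ideals of $D_A$ \cite{Sai}.

\begin{lemma}\label{weights}
Let $K$ be algebraically closed. There is a set $\Sigma\subseteq\Bbbk^d$, of size at most a constant, that meets $\Wt(L)$ for every nonzero $D_A$-module $L$.
\end{lemma}

\begin{proof}
For $\alpha\in\Bbbk^d$ put
\[
E_\tau(\alpha)=\{l\in\Bbbk\Lambda_\tau\mid\alpha-l\in Q+\Lambda_\tau\}/\Lambda_\tau.
\]
For $a\in\ZZ^d$, write $\alpha\sim\alpha+a$ if $E_\tau(\alpha)=E_\tau(\alpha+a)$ for all $\tau$.

We first show that $\Wt(L)$ is a union of equivalence classes. Let $\alpha\sim\alpha+a$. By Section~\ref{toric}, $\Omega(a)$ is a finite union of sets $b+Q_\tau$. Suppose $\alpha\in b+\Bbbk\Lambda_\tau$ for one of them. Then $\alpha-b\in E_\tau(\alpha)=E_\tau(\alpha+a)$, so $b+a\in Q+\Lambda_\tau$. This contradicts $b+Q_\tau\subseteq\Omega(a)$. Thus $\alpha$ is outside the closure of $\Omega(a)$, and there is $\delta=t^a\phi\in D_A$ with $\phi(\alpha)\neq0$. Likewise there is $\delta'=t^{-a}\phi'\in D_A$ with $\phi'(\alpha+a)\neq0$. If $\psi\in\cP_d$ kills $L$, so does
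\[
\delta'\psi\delta=\phi'(\theta+a)\psi(\theta+a)\phi(\theta).
\]
Hence $\alpha\in\Wt(L)$ implies $\alpha+a\in\Wt(L)$.

Next choose $\alpha\in\Wt(L)$ with $J=\{j\mid F_j(\alpha)\in\ZZ\}$ maximal. Suppose some nonzero $v\in\ZZ^d$ is killed by all $F_j$, $j\in J$. If $E_\tau$ is nonempty at some point of $\alpha+\ZZ^d$, then every facet containing $\tau$ has its index in $J$, so $qv\in\Lambda_\tau$. It follows that all points of $\alpha+\ZZ qv$ are equivalent. Since $\Wt(L)$ is closed, it contains $\alpha+\Bbbk qv$. Any $F_j$ with $F_j(v)\ne0$ takes an integer value on this set, contradicting the maximality of $J$.

So the $F_j$, $j\in J$, have rank $d$. Hence $\nu\alpha\in\ZZ^d$, where $\nu$ is the absolute value of the product of the nonzero maximal minors of $\iota$. The points with this property form at most $\nu^d$ cosets of $\ZZ^d$. On the coset $\alpha+\ZZ^d$, the values of $E_\tau$ are subsets of $(\Bbbk\Lambda_\tau\cap(\alpha+\ZZ^d))/\Lambda_\tau$, a set with at most $q^d$ elements. These cosets therefore contain at most $\nu^d2^{rq^d}$ classes. Let $\Sigma$ be a set of representatives.
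\end{proof}

From now on, $W=D(K[x])$, $T\subseteq\cT$ and $B$ are as in the proof of Theorem~\ref{finite}, with $U=\{0\}$. Put $w=qw_0$ and $z=t^w=x^{\iota w}$. Every variable divides $z$. Some power of $z$ lies in $S_A$, and inverting it gives $T$.

\begin{lemma}\label{growth}
There is a constant $C_1$ such that $\ell^\del_W(\cT_g)\leq C_1\vol(\Delta)/\rho$ whenever $0\ne g\in T$ has its exponents in $\Delta$.
\end{lemma}

\begin{proof}
Let $\Theta=[-1,1]^n+(1+\|w\|_\infty)\,\iota\Delta\subseteq\RR^n$. Choose a linear complement to $\iota\RR^d$. Since $[-1,1]^d\subseteq\Delta$, the body $\Theta$ lies in the sum of a constant multiple of $\iota\Delta$ and a fixed bounded subset of the complement. So $\vol\Theta$ is at most a constant times $\vol\Delta$.

Let $M_k\subseteq\cT_g$ be the span of the elements $g^{-k}x^c\epsilon^m$ with $c\in k\Theta\cap\ZZ^n$ and $m\in G$. These spaces increase and exhaust $\cT_g$, and $\limsup k^{-n}\dim M_k\leq q^d\vol\Theta$. Taylor expansion shows that $\del^{[\beta]}(g^{-k}x^c)$ is $g^{-k-|\beta|}$ times an element of $\cT$ with $x$-exponents in $c-\beta+|\beta|\iota\Delta$. Also $jw\in\|w\|_\infty\Delta$ for $|j|\leq\rho$. Hence
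\begin{equation}\label{filtration}
x^\alpha\del^{[\beta]}M_k\subseteq M_{k+|\alpha|+|\beta|},\qquad z^jM_k\subseteq M_{2k}\quad(|j|\leq\rho k).
\end{equation}

Take a composition series of $\cT_g$ over $D(K[x]_y)$. Each factor $H$ inherits a filtration $H_k$ satisfying \eqref{filtration}, and $\sum_H\dim H_k=\dim M_k$. Let $L$ be a simple $W$-submodule of $H$. Then $H=L_z=\bigcup_jz^{-j}L$, so $\ell^\del_W(H)=\ell_W(H/L)$.

Let $\overline H_k$ be the image of $H_k\cap z^{-k}L$ in $H/L$. The Leibniz rule gives $\del^{[\beta]}z^{-k}L\subseteq z^{-k-|\beta|}L$. So the $\overline H_k$ form a filtration as in Theorem~\ref{known}(2). For $1\leq l\leq\rho$, multiplication by $z^{lk}$ gives an injection
\[
\overline H_k=\frac{H_k\cap z^{-k}L}{H_k\cap L}\ \hookrightarrow\ \frac{H_{2k}\cap z^{(l-1)k}L}{H_{2k}\cap z^{lk}L}.
\]
Summing over $l$ yields $\rho\dim\overline H_k\leq\dim H_{2k}$. Now apply Theorem~\ref{known}(2) to $\bigoplus_H H/L$:
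\[
\ell_W^\del(\cT_g)\leq n!\limsup_k\frac{\dim M_{2k}}{\rho k^n}\leq\frac{n!\,2^nq^d\vol\Theta}{\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The rings $D_A$ and $D(T)$ commute with field extension, and neither length in the statement decreases under it. So let $K$ be algebraically closed.

We first bound $\ell^\del_{D_A}(T_g)$ for $0\neq g\in T$ with exponents in $\Delta$. The module $T_g$ has a composition series $(V_i)$ over $D_A$, by the proof of Theorem~\ref{finite}. Consider the chain $(BV_i)$ in $\cT_g$. Suppose $V_i/V_{i-1}$ is a boundary module. Then $BV_i/BV_{i-1}$ is generated by elements killed by powers of $z$. Commutation with a power of $z$ is locally nilpotent on $W$, so $BV_i/BV_{i-1}$ is a boundary module too.

By Lemma~\ref{transfer} it contains $V_i/V_{i-1}$, on which $\psi\in\cP_n$ acts as $\psi\circ\iota\in\cP_d$. By Lemma~\ref{weights}, it therefore has a $B$-composition factor with a weight in $\iota\Sigma$. Since $\mu^\del(\cT_g)=2^n\ell_W^\del(\cT_g)$, Proposition~\ref{key}(2) and Lemma~\ref{growth} give
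\begin{equation}\label{Tg}
\ell^\del_{D_A}(T_g)\leq|\Sigma|\,(n+1)!\,2^n\,C_1\vol(\Delta)/\rho.
\end{equation}

We now pass to local cohomology. Choose monomials $z_1,\dots,z_r\in S_A$, one with exponent in the relative interior of each face. For $J\subseteq\{1,\dots,r\}$, put $S_J=S_A[z_j^{-1}:j\in J]$ and $\fa_J=(z_j:j\notin J)$. Using \eqref{les} once for each $z_j$, we get
\[
\sum_i\ell^\del_{D_A}H^i_I(S_A)\leq\sum_J\sum_i\ell^\del_{D_A}H^i_{I+\fa_J}(S_J).
\]
Every monomial of $S_A$ has the same radical as some $z_j$. So it is a unit of $S_J$ or lies in $\sqrt{\fa_J}$. From each generator of $I$, delete the terms that are not units of $S_J$, and divide by one of the remaining monomials, if any remain. This does not change the radical of $(I+\fa_J)S_J$, and the new elements of $S_J$ have exponents in $2\Delta$. Replace them by $d+1$ general linear combinations.

The \v Cech complex of $S_J$ on these combinations and the $z_j$, $j\notin J$, has at most $2^{d+1+r}$ summands. Each is zero or a $D_A$-submodule of some $T_g$, where $g\ne0$ has exponents in $2(d+1)\Delta$. Applying \eqref{Tg} to $2(d+1)\Delta$ proves the first inequality.

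For the second, $IT$ is generated up to radical by $d+1$ elements with exponents in $\Delta$. So $H^i_I(T)$ is a subquotient of a sum of $\binom{d+1}{i}$ modules $T_g$, where $g$ has exponents in $i\Delta$. Filter $T_g$ by the spans of the $g^{-k}t^c$ with $c\in k(i+1)\Delta$. As in Lemma~\ref{growth}, this satisfies Theorem~\ref{known}(2) for $K[t_1,\dots,t_d]$. Hence $\ell_{D(T)}(T_g)\leq d!\,(i+1)^d\vol\Delta$.
\end{proof}

\subsection{Sharpness}
We have not optimized the constants. The next result shows that the orders $\vol\Delta$ and $\vol(\Delta)/\rho$ are attained. It also shows that no bound depending only on the cone exists.

\begin{prop}\label{sharp}
Let $K$ be algebraically closed.
\begin{enumerate}
\item If $1\leq i\leq d$ and $\rho\geq d-i+1$, there is a $\Delta$-bounded ideal $I$ with $\ell_{D(T)}H^i_I(T)\geq(4d)^{-d}\vol\Delta$.
\item If the cone has a facet, there is $c>0$ such that, for all large $\rho$, some $[-\rho,\rho]^d$-bounded ideal $I$ has $\ell^\del_{D_A}H^d_I(S_A)\geq c\rho^{d-1}$.
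\item In characteristic $0$, if $f\in S_A$ is a monomial with interior exponent, then $\ell^\del_{D_A}H^1_{(f)}(S_A)\geq[\ZZ^d\cap\RR\tau:\Lambda_\tau]-1$ for every face $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix distinct $\gamma_1,\gamma_2,\ldots\in K^\times$.

(1) Let $\lambda_1,\dots,\lambda_d\leq1/\rho$ be the successive minima of $\Delta$, and choose linearly independent $b_j\in\lambda_j\Delta\cap\ZZ^d$. Put
\[
m_j=\Bigl\lfloor\frac1{(d-i+1)\lambda_j}\Bigr\rfloor\geq\frac1{2d\lambda_j},\qquad p_j=\prod_{k=1}^{m_j}(t^{b_j}-\gamma_k).
\]
Let $I$ be generated by monomial multiples in $S_A$ of $p_1,\dots,p_{i-1}$ and of the product $p_i\cdots p_d$. It is $\Delta$-bounded. The \v Cech complexes show that $H^i_I(T)$ surjects onto $H^d_{(p_1,\dots,p_d)}(T)$. The latter has a nonzero direct summand for each common zero of the $p_j$, and there are at least $\prod m_j$ such zeros. Minkowski's second theorem, $\lambda_1\cdots\lambda_d\vol\Delta\leq2^d$, gives the claim.

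(2) Let $\sigma$ be a facet and $b_1,\dots,b_{d-1}$ a basis of $\Lambda_\sigma$. Define $p_j$ as above, with $m_j=\lfloor\rho/\|b_j\|_\infty\rfloor$. Let $I$ be generated by $\fp_\sigma$ and by monomial multiples of the $p_j$ lying in $K[Q_\sigma]$. The zero set of $I$ misses the torus and has at least $\prod m_j$ isolated points. Each gives a nonzero direct summand of $H^d_I(S_A)$.

(3) Here $H^1_{(f)}(S_A)=T/S_A$ is a boundary module. By the proof of \cite[Theorem 3.3]{Hsi}, its composition factors correspond to the classes of $\sim$ in $\ZZ^d\setminus Q$. A point $\alpha\in(\ZZ^d\cap\RR\tau)\setminus\Lambda_\tau$ is not in $Q$, and $E_\tau(\alpha)=\{\alpha+\Lambda_\tau\}$. So different nonzero cosets of $\Lambda_\tau$ give different classes.
\end{proof}

\end{document}
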